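\documentclass[12pt, a4paper]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{{\bf R}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}

\begin{document}

\title[The continued fraction of $a^m/b^n$]{On the length of the continued fraction of $a^m/b^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $a,b\ge 2$ be coprime integers.
We prove that the continued fraction of $a^m/b^n$ has at least $N^c$ terms on average over $m,n\le N$, for some $c>0$.
For rationals composed of many fixed primes, the exponent can be taken arbitrarily close to the optimal value $1$.
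We encode the large partial quotients in a packing of polytopes, and we use the subspace theorem to show that these
polytopes cannot fit together too well.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the number of steps taken by Euclid's algorithm when its input consists of large powers $a^m$ and $b^n$
of two fixed coprime integers $a,b\ge2$.

\begin{dfn}
Let $[c_0;c_1,\ldots,c_k]$ be the shorter of the two continued fraction expansions of a rational number $\xi>0$.
We put $\ell(\xi)=k+1$.
\end{dfn}

We always have $\ell(a^m/b^n)\ll n$.
By a theorem of Heilbronn \cite{Hei}, the mean of $\ell$ over the reduced fractions with denominator $q$ has order $\log q$,
so one expects linear growth when $m$ and $n$ are comparable.
Lower bounds are hard to come by.
As far as we know, it was open whether $\ell(a^m/b^n)$ exceeds a fixed positive power of $m+n$ even for infinitely many pairs $(m,n)$.
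Our first result settles this.

\begin{thm}\label{th:main}
Let $a,b\in\Z_{\ge2}$ be coprime.
There are $c>0$ and $N_0$ such that
\[
\frac1{N^2}\sum_{m=1}^N\sum_{n=1}^N\ell\Big(\frac{Ua^m}{Vb^n}\Big)\ge N^c
\]
for all integers $N\ge N_0$ and all $U,V\in\Z_{\ge1}$ with $\gcd(aU,bV)=1$.

The constants $c$ and $N_0$ depend only on $a$ and $b$.
\end{thm}

The exponent $c$ comes from a compactness argument, and $N_0$ is ineffective.
Taking powers of $a$ and $b$ for $U$ and $V$, we obtain the following.

\begin{cor}\label{cr:squares}
For $N\ge N_0$, every $N\times N$ square in $\Z_{\ge1}^2$ contains a pair $(m,n)$ with $\ell(a^m/b^n)\ge N^c$.
In particular,
\[
\ell(a^m/b^n)\ge\max(m,n)^c
\]
for infinitely many pairs $(m,n)$.
\end{cor}

We recall what was known.
Mend\`es France \cite{MF} asked whether $\ell((a/b)^n)\to\infty$, and Pourchet proved this in an unpublished letter.
The argument is given in the introduction of \cite{CZ-length}.
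By Ridout's theorem, the partial quotients after the first are $e^{o(n)}$, so their number is unbounded.
The same reasoning applies to $a^m/b^n$ when $m$ and $n$ are comparable, but it gives no rate.

Corvaja and Zannier extended Pourchet's theorem to quotients of power sums \cite{CZ-length}, and they proved an analogue for the
periods of powers of quadratic irrationals \cite{CZ-powers}.
In the final remarks of \cite{CZ-length} they raise the problem of giving explicit lower bounds for the length, and they relate it
to explicit forms of Ridout's theorem.
For a more recent account, see the introduction of Bugeaud and Han \cite{BH}.
Bugeaud \cite[Section 4]{Bug} has announced results on the combinatorial structure of such expansions.
We know of no earlier lower bound that grows faster than every power of $\log(m+n)$ along any sequence of pairs.

When many primes are allowed, we come close to the expected order of magnitude.

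\begin{thm}\label{th:many}
There is an absolute constant $s_0$ with the following property.
If $p_1,\ldots,p_s$ are distinct primes and $s\ge s_0$, then
\[
\frac1{(2N+1)^s}\sum_{|m_1|,\ldots,|m_s|\le N}\ell(p_1^{m_1}\cdots p_s^{m_s})\ge N^{1-0.94^s}
\]
for all $N$ that are large enough in terms of $p_1,\ldots,p_s$.
\end{thm}

The left hand side is $O(N)$, so the exponent cannot be raised beyond $1$.

Both theorems are statements about averages.
We do not prove a bound for almost all exponents, and we obtain nothing new on the diagonal $m=n$.
Thus the problem of making Pourchet's theorem itself quantitative remains open.

Let us describe the proof of Theorem \ref{th:main}.
A good rational approximation to $a^m/b^n$ gives rise to good approximations for all nearby exponents.
Recording the size of the denominator as a third coordinate, we get a convex polytope in $\R^3$, and these polytopes are disjoint.
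They are homothetic octahedra when $a$ and $b$ are primes.
Roughly speaking, we must show that their complement has dimension greater than $2$.
Geometry alone does not give this.
Indeed, the Sierpi\'nski tetrahedron has dimension $2$, and it is obtained from a tetrahedron by removing homothetic octahedra.
We use the subspace theorem to show that a definite proportion of the boundary of each polytope is not in contact with any other.
This gives a gain at every scale, and the gains multiply.

Some of the ingredients have precedents.
The dictionary between continued fractions and diagonal orbits of lattices is classical.
A similar pattern of octahedra describes syzygy gaps in positive characteristic, by work of Han, see \cite{Mon}.
The use of the Borel--Cantelli lemma in Lemma \ref{lm:infinite} follows Wesler's argument \cite{Wes} for packings of balls.
The principle that a lack of flatness at all scales raises the dimension is familiar from Bishop and Jones \cite{BJ}.
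For Theorem \ref{th:many}, we bound the density of cross-polytopes by means of their inscribed balls, as in \cite{FFV},
and we combine the scales by the method of Peres and Schlag \cite{PS}.

\subsection{Notation}

We fix pairwise coprime integers $a_1,\ldots,a_s\ge2$.
These are $a,b$ for Theorem \ref{th:main} and $p_1,\ldots,p_s$ for Theorem \ref{th:many}.
Implied constants depend only on them, unless we indicate otherwise.
The set $S$ consists of $\infty$ and the prime divisors of $a_1\cdots a_s$, and $\Z_S=\Z[1/(a_1\cdots a_s)]$.
The absolute values $|\cdot|_v$ have their usual normalization.
Thus $\prod_{v\in S}|u|_v$ is a positive integer for non-zero $u\in\Z_S$, namely the part of $u$ prime to $S$.
The height $H$ of a rational point in projective space is the largest absolute value of its coordinates when these are coprime integers.

Distances in $\R^{s+1}$ are measured in the $\ell^1$ norm.
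The direction of the first coordinate is called vertical, and $\cQ(x,R)=x+[-R,R]^{s+1}$.
We write $\cH^2$ for two dimensional Hausdorff measure.

\section{Proof of Theorem \ref{th:main}}

The arithmetic input is the following consequence of the $S$-adic subspace theorem, due to Evertse \cite[Theorem 1]{Eve}.

\begin{thm}\label{th:Evertse}
For all $n\ge2$ and $\e>0$, there is $C=C(S,n,\e)$ with the following property.
Let $u_1,\ldots,u_n\in\Z_S$ have sum $0$, and suppose that no non-empty proper subsum vanishes.
Then
\[
H(u_1:\ldots:u_n)\le C\Big(\prod_{i=1}^n\prod_{v\in S}|u_i|_v\Big)^{1+\e}.
\]
\end{thm}

It will be essential that the exponent does not grow with $n$.

We first construct the packing, for arbitrary $s$.
Fix a rational number $\xi>0$.
For $x=(t,y_1,\ldots,y_s)\in\R^{s+1}$, put $x_\infty=t$ and
\[
x_p=\omega_py_i,\qquad \omega_p=\frac{-\log|a_i|_p}{\log a_i}\qquad\text{for } p\mid a_i.
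\]
Note that $\sum_{p\mid a_i}\omega_p=1$.
For a non-zero $w=(P,Q)\in\Z_S^2$, we define
\begin{align*}
\|w\|_{\infty,x}&=\max(e^{t}|Q\xi-P|,\;e^{-t}|Q|),\\
\|w\|_{p,x}&=\max(e^{-x_p}|P|_p,\;e^{x_p}|Q|_p),\\
F_w(x)&=\sum_{v\in S}\log\|w\|_{v,x}.
\end{align*}
The function $F_w$ is convex and $1$-Lipschitz, and it does not change when $w$ is multiplied by a unit of $\Z_S$.
We have
\begin{equation}\label{eq:det}
|\det(w,w')|_v\le 2\|w\|_{v,x}\|w'\|_{v,x},
\end{equation}
where the factor $2$ is needed only for $v=\infty$.

Let $\cW$ be the set of primitive vectors in $\Z^2$ up to sign.
By \eqref{eq:det},
\begin{equation}\label{eq:disjoint}
F_w+F_{w'}\ge-\log2\qquad\text{for distinct } w,w'\in\cW.
\end{equation}
Hence the open convex sets $E_w=\{F_w<-1\}$, $w\in\cW$, are disjoint.
We write $X_\xi$ for the complement of their union.

\begin{lem}\label{lm:count}
Let $\cM\subset\Z^s$ be finite, and let $Y\subset\R^{s+1}$ be a $1$-separated set on which $F_w\ge-2$ for all $w\in\cW$.
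Suppose that for each $(t,y)\in Y$ there is $m\in\cM$ with $|m_i-2y_i/\log a_i|\le1$ for all $i$.
Then
\[
|Y|\ll\sum_{m\in\cM}\ell(\xi a_1^{m_1}\cdots a_s^{m_s}).
\]
\end{lem}

\begin{proof}
Take $(t,y)\in Y$ and the corresponding $m$.
Put $u=\prod a_i^{m_i}$ and $t'=t-\frac12\log u$, and let $y(m)$ have coordinates $\frac12m_i\log a_i$.
At the point $(t,y(m))$ we have
\[
\|w\|_p=|u|_p^{-1/2}\max(|uP|_p,|Q|_p).
\]
The product formula gives
\[
F_w(t,y(m))=\log\max(e^{t'}|Q'u\xi-P'|,\;e^{-t'}|Q'|),
\]
where $(P',Q')\in\cW$ is proportional to $(uP,Q)$.
By the Lipschitz property, this is at least $-C$ for all $(P',Q')\in\cW$, where $C=O(1)$.

The vector $(1,0)$ shows that $t'+C\ge0$.
Let $P'/Q'$ be the last convergent of $u\xi$ with $\log Q'\le t'+C$.
Then $|Q'u\xi-P'|<e^{-t'-C}$, so we must have $\log Q'\ge t'-C$.
Therefore $(t,y)$ is within distance $O(1)$ of $(\log Q'+\frac12\log u,\,y(m))$.
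It follows that each $m$ and each convergent account for $O(1)$ points of $Y$.
\end{proof}

In the rest of this section $(a_1,a_2)=(a,b)$, and we write $x=(t,y,z)$.
The numbers $\sum_{p\mid a}\pm\omega_p$ and $\sum_{p\mid b}\pm\omega_p$ are non-zero for every choice of signs, by unique factorization.
Let $\gamma\in(0,1]$ be the least of their absolute values.

\begin{dfn}
A cube $\cQ(x,R)$ is \emph{active} for $\xi$ if the vertical line through $x$ contains two points of $X_\xi$ that are
within distance $\gamma R/10$ of $x$ and at least $\gamma R/100$ apart.
\end{dfn}

The main step is to show that active cubes reproduce at a rate faster than area.

\begin{prp}\label{pr:branch}
There are $\theta\in(0,1/2)$ and $R_0$, depending only on $a$ and $b$, with the following property.
Every cube $\cQ(x,R)$ with $R\ge R_0$ that is active for some $\xi$ contains finitely many disjoint cubes $\cQ(x_i,R_i)$ that are
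active for $\xi$ and satisfy
\[
\theta R\le R_i\le R/2,\qquad\sum_iR_i^2\ge2R^2.
\]
\end{prp}

\begin{proof}[Proof of Theorem \ref{th:main} assuming Proposition \ref{pr:branch}]
Let $\xi=U/V$, and let $N$ be large.
The rectangle
\begin{equation}\label{eq:range}
1\le 2y/\log a\le N,\qquad 1\le-2z/\log b\le N
\end{equation}
contains a square of side $N/3$.
Let $\Sigma$ be the concentric square of side $N/5$.
Put $R=N/20$ and $h=\gamma R/100$.

We first find an active cube $\cQ(x,R)$ whose centre lies over $\Sigma$.
Suppose there is none.
Then no vertical line over $\Sigma$ contains two points of $X_\xi$ whose distance is in $[h,20h]$.

Such a line meets each $E_w$ in an open interval, possibly empty, whose finite endpoints lie in $X_\xi$.
We call it the chord of $w$.
The only unbounded chords are those of $(1,0)$ and $(U,V)$.
Since $\gcd(aU,bV)=1$, over $\Sigma$ we have
\begin{equation}\label{eq:ends}
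F_{(1,0)}=t-y-z,\qquad F_{(U,V)}=-t+y-z+\log V.
\end{equation}
For any other $w$, the midpoint of the chord is at a fixed height, and its length is a continuous function on $\Sigma$
that avoids $[h,20h]$.
Hence the vectors whose chords are longer than $20h$ are the same over all of $\Sigma$, and so is their order.
We list them from the bottom up as $w_0=(1,0),w_1,\ldots,w_k=(U,V)$.
Two consecutive long chords are less than $h$ apart.
Otherwise, as the chords between them are shorter than $h$, we could find two points of $X_\xi$ at a distance in $[h,2h]$.

Put
\[
\varphi_i(y)=\sum_{p\mid a}\log\|w_i\|_{p,x},\qquad\psi_i(z)=\sum_{p\mid b}\log\|w_i\|_{p,x}.
\]
These functions are convex, and their slopes have absolute value at least $\gamma$.
The distance between the chords of $w_i$ and $w_{i+1}$ equals $\varphi_i+\varphi_{i+1}+\psi_i+\psi_{i+1}$ plus a constant.
So $\varphi_i+\varphi_{i+1}$ varies by at most $h$ on $\Sigma$.
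By convexity, its right derivative at the centre of $\Sigma$ has absolute value at most $10h/N<\gamma$.
Thus the right derivatives $\varphi_i'$ and $\varphi_{i+1}'$ have opposite signs there, and the same holds for $\psi_i'$ and $\psi_{i+1}'$.
The sign of $\varphi_i'\psi_i'$ is therefore independent of $i$.
By \eqref{eq:ends}, it is positive for $i=0$ and negative for $i=k$, a contradiction.

We may assume that $R_0\ge2/\theta$.
Define $c_0>0$ by $2\theta^{c_0}=1$.
The cubes in Proposition \ref{pr:branch} then satisfy $\sum R_i^{2+c_0}\ge R^{2+c_0}$.
We start from the active cube just found and apply the proposition repeatedly, until every cube has $R_i<R_0$.
This produces at least $(N/(20R_0))^{2+c_0}$ disjoint active cubes with $R_i\ge2$, all lying over the rectangle \eqref{eq:range}.
Each has a point of $X_\xi$ within $R_i/10$ of its centre, and these points are $1$-separated.
Lemma \ref{lm:count} with $\cM=\{(m,-n):1\le m,n\le N\}$ proves the theorem with $c=c_0/2$.
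\end{proof}

We prove Proposition \ref{pr:branch} by passing to a limit.
Suppose that it is false.
Then for each $k\ge3$ there is a cube $\cQ(x_k,R_k)$ with $R_k\ge k$, active for some $\xi_k$, for which the conclusion fails with $\theta=1/k$.
We keep this sequence for the rest of the section, and we pass to subsequences freely.
The notation $o(1)$ refers to $k\to\infty$.

Put $K=[-1,1]^3$ and $x^{(k)}=x_k+R_kx$.
Each $\log\|w\|_{v,x}$ is a convex function of $x_v$ with slopes $\pm1$.
Hence on $K$, the function $F_w(x^{(k)})/R_k$, formed with $\xi=\xi_k$, agrees with a function
\begin{equation}\label{eq:model}
f_{w,k}(x)=|t-\tau|+\sum_{p\mid a}\omega_p|y-\mu_p|+\sum_{p\mid b}\omega_p|z-\mu_p|-\kappa,
\end{equation}
where $\tau,\mu_p\in[-1,1]$ and $\kappa\in\R$.
Outside $K$ we have $f_{w,k}(x)\ge F_w(x^{(k)})/R_k$.
So \eqref{eq:disjoint} gives $f_{w,k}+f_{w',k}\ge-(\log2)/R_k$ on all of $\R^3$ for $w\ne w'$.

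A function $f$ of the form \eqref{eq:model} has a unique minimum point, which lies in $K$.
We call this point the centre of $f$, and we call $-\min f$ its depth.
The depths of the $f_{w,k}$ are at most $7$, because $\cQ(x_k,R_k)$ meets $X_{\xi_k}$.
If two of them have depth at least $\delta\ge1/R_k$, then their centres are at least $\delta$ apart.
So there are $O(\delta^{-3})$ such functions.

For each $k$, list the functions of depth greater than $1/R_k$ in order of decreasing depth.
By a diagonal argument, we may assume the following for each $j$.
Either the $j$-th function is eventually absent, or its depth tends to $0$, or its parameters converge and the limit $f$ has positive depth.
In the last case we call $A=\{f<0\}$ a \emph{cell}.
We write $f_A$ for $f$, $r_A$ for its depth and $w_{A,k}$ for the $j$-th vector.
The cells have the following properties.

\begin{itemize}
\item[(a)] They are disjoint, since $f_A+f_B\ge0$ for $A\neq B$.
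Each $f_A$ is $1$-Lipschitz.
The closure $\overline A=\{f_A\le0\}$ lies within distance $r_A/\gamma$ of the centre.
For each $\delta>0$, only finitely many cells have $r_A\ge\delta$.
\item[(b)] We have $f_A=|t-\tau_A|-D_A(y,z)$ with $D_A$ concave.
Away from the lines $y=\mu_p$ ($p\mid a$) and $z=\mu_p$ ($p\mid b$), which we call the \emph{walls} of $A$, the function $D_A$ is locally affine,
and both of its partial derivatives have absolute value in $[\gamma,1]$.
\item[(c)] If a closed vertical segment $I\subset K$ of positive length is not contained in any $\overline A$, then $x_k+R_kI$ meets $X_{\xi_k}$ for all large $k$.
\end{itemize}

To see (c), suppose that $x_k+R_kI$ misses $X_{\xi_k}$ for infinitely many $k$.
Being connected, it then lies in a single $E_w$.
So $f_{w,k}<-1/R_k$ on $I$, and $f_{w,k}$ has depth at least $|I|/2$.
Its position in our list is bounded, hence constant along a subsequence.
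In the limit we get a cell whose closure contains $I$.

If $D_A(y,z)>0$, we put $T_A(y,z)=\tau_A+D_A(y,z)$, and we call the point $(T_A(y,z),y,z)$ the \emph{roof} of $A$ over $(y,z)$.
A cell $B\ne A$ \emph{touches} $A$ over $(y,z)$ if $\overline B$ contains this point.
If there is no such $B$, then $(y,z)$ is \emph{free} for $A$.

When $B$ touches $A$ over $(y,z)$, we have $\tau_B\ge T_A(y,z)$, for otherwise the two cells would meet just below the roof.
Therefore
\begin{equation}\label{eq:touch}
\begin{gathered}
D_B(y,z)=\tau_B-T_A(y,z)\ge0,\\
f_B(T_A(y,z)+\eta,y,z)=-\eta\quad\text{for }0\le\eta\le D_B(y,z).
\end{gathered}
\end{equation}

Put $K_1=(-1/2,1/2)^3$.
The next lemma contains the only application of Theorem \ref{th:Evertse} in this section.

\begin{lem}\label{lm:rows}
There is $C\ge4$, depending only on $a$ and $b$, with the following property.
Let $A$ be a cell with $\overline A\subset K_1$.
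Let $\Pi=[y_1,y_2]\times[z_1,z_1+h]$, where $h>0$ and $y_2-y_1\ge2Ch$, be a rectangle that meets no wall of $A$ and on which $D_A>0$.
Suppose that on each of the sides $z=z_1$ and $z=z_1+h$, the free points have measure less than $h/C$.
Then a single cell touches $A$ over all of $[y_1+Ch,y_2-Ch]\times\{z_1\}$.
\end{lem}

\begin{proof}
We identify each point of $\Pi$ with the roof of $A$ over it.
For $u\in\Q_v$, we write $[u]_v=R_k^{-1}\log|u|_v$.

Let $w_0$ be $w_{A,k}$ multiplied by a unit of $\Z_S$ so that $\log\|w_0\|_{p,x_k}=O(1)$ for all finite $p\in S$.
Since $F_{w_0}(x_k)=O(R_k)$, we also have $\log\|w_0\|_{\infty,x_k}=O(R_k)$.
Each norm $\|\cdot\|_{v,x}$ is a maximum of two terms.
As $\Pi$ avoids the walls and $t>\tau_A$ on the roof, for large $k$ the same term gives $\|w_0\|_{v,x^{(k)}}$ for all $x\in\Pi$.
Let $\Lambda_v$ be the linear form in that term.
Along a subsequence, the limits
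\[
g_v(x)=-2\lim R_k^{-1}\log\|w_0\|_{v,x^{(k)}}
\]
exist for $x\in\Pi$.
Each $g_v$ equals $\pm2x_v$ plus a constant, so it is affine on $\Pi$, and
\begin{equation}\label{eq:g}
\sum_{v\in S}g_v(x)=0,\qquad\max_{v\in S}|g_v(x)-g_v(x')|\asymp|y-y'|+|z-z'|.
\end{equation}

We attach a rational number to each cell that touches $A$ over some $x\in\Pi$.
Choose $w_1\in\Z_S^2$ with $\det(w_0,w_1)=1$, and put $\zeta_v=-\Lambda_v(w_1)/\Lambda_v(w_0)$.
Given such a cell $B$, write $w=w_{B,k}=\alpha w_0+\beta w_1$ with $\alpha,\beta\in\Z_S$.
Then $\beta=\det(w_0,w)\ne0$, and we put $\sigma_B=\alpha/\beta$.
This number depends on $k$, and distinct cells give distinct numbers.

We take all norms at $x^{(k)}$.
Since $f_A(x)=f_B(x)=0$,
\[
\prod_{v\in S}|\beta|_v\cdot\prod_{v\in S}\frac{\|w_0\|_v\|w\|_v}{|\beta|_v}=e^{o(R_k)}.
\]
The first product is at least $1$, and each factor of the second is at least $1/2$ by \eqref{eq:det}.
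So all these quantities are $e^{o(R_k)}$.
In particular, the part of the denominator of $\sigma_B$ prime to $S$ is $e^{o(R_k)}$.
Moreover, $\Lambda_v(w)=\beta\Lambda_v(w_0)(\sigma_B-\zeta_v)$, which gives
\[
|\beta|_v\|w_0\|_v|\sigma_B-\zeta_v|_v\le\|w\|_v\le e^{o(R_k)}|\beta|_v/\|w_0\|_v.
\]
Passing to a subsequence, we may assume that the limits
\[
\lambda_v(B)=\lim\,[\sigma_B-\zeta_v]_v\in[-\infty,\infty)
\]
exist for all such $B$.
We have shown that
\begin{equation}\label{eq:contact}
\lambda_v(B)\le g_v(x)\quad\text{for all }v\in S
\end{equation}
whenever $B$ touches $A$ over $x$.

Let $B\ne B'$ be two of these cells, and put $\delta=\sigma_{B'}-\sigma_B$.
By the product formula and the triangle inequality,
\begin{equation}\label{eq:difference}
\sum_{v\in S}[\delta]_v\ge-o(1),\qquad\limsup\,[\delta]_v\le\max(\lambda_v(B),\lambda_v(B')).
\end{equation}
This has two consequences.
First, there is at most one point $x\in\Pi$ at which both $B$ and $B'$ satisfy \eqref{eq:contact}.
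Indeed, at such a point \eqref{eq:g} and \eqref{eq:difference} force $g_v(x)=\max(\lambda_v(B),\lambda_v(B'))$ for all $v$, which determines $x$.
Second, suppose that $B$ and $B'$ touch $A$ over points $x$ and $x'$ at distance $d$.
Then $[\delta]_v\le g_v(x)+O(d)+o(1)$ for all $v$.
Comparing with the lower bound for the sum, we get
\begin{equation}\label{eq:size}
[\delta]_v=g_v(x)+O(d)+o(1)\quad\text{for all }v\in S.
\end{equation}
We say that $\delta$ has position $x$ and width $d$.

Now consider the side $z=z_1$.
Each cell touches $A$ over a closed interval of this side, possibly empty, and two such intervals share at most one point.
Choose finitely many of them of positive length, $I_1,\ldots,I_J$ from left to right, that cover the side up to measure less than $h/C$.
Let $B_1,\ldots,B_J$ be the corresponding cells, and put $\delta_j=\sigma_{B_{j+1}}-\sigma_{B_j}$.
We take the right endpoint of $I_j$ as the position of $\delta_j$, and the gap between $I_j$ and $I_{j+1}$ as its width.
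Define $B_1',\ldots,B'_{J'}$ and $\delta_j'$ in the same way on the opposite side.
Then
\begin{equation}\label{eq:loop}
\sum_{j<J}\delta_j-\sum_{j<J'}\delta_j'+(\sigma_{B'_{J'}}-\sigma_{B_J})+(\sigma_{B_1}-\sigma_{B_1'})=0.
\end{equation}
We call the two terms in parentheses the end terms, and we omit any that is zero.
They have widths at most $h+h/C$, and their positions are within $h/C$ of the lines $y=y_2$ and $y=y_1$, respectively.
All the other widths add up to at most $2h/C$.

We claim that for large $k$, no non-empty subsum of $\sum\delta_j$ vanishes.
Let $j$ be the largest index in the subsum, and let $x$ be an interior point of $I_j$.
If $B_{j+1}$ satisfied \eqref{eq:contact} at $x$, then it would do so on the whole segment from $x$ to $I_{j+1}$.
This is impossible, because that segment contains more than one point of $I_j$.
So $\lambda_v(B_{j+1})>g_v(x)$ for some $v$.
As $g_v\ge\lambda_v(B_{j+1})$ on $I_{j+1}$, the function $g_v$ increases along the side.
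Hence $\lambda_v(B_i)\le g_v(x)$ for all $i\le j$.
It follows that $|\delta_j|_v/|\delta_i|_v\to\infty$ for each $i<j$, which proves the claim.

Suppose that some $\delta_j$ has its position in $[y_1+Ch,y_2-Ch]\times\{z_1\}$.
Partition \eqref{eq:loop} into minimal vanishing subsums.
We may assume that the partition does not depend on $k$.
Consider the subsum containing $\delta_j$, and let $W$ be the sum of the widths of its terms.
After multiplication by an integer of size $e^{o(R_k)}$ that is prime to $S$, these terms lie in $\Z_S$.
Theorem \ref{th:Evertse} with $\e=1$, together with \eqref{eq:g} and \eqref{eq:size}, shows that the height $H$ of the subsum satisfies
\[
R_k^{-1}\log H\le O(W)+o(1).
\]
The number of terms is fixed as $k\to\infty$, so it affects only the $o(1)$.
Any two terms $\delta,\delta'$ of the subsum satisfy $|\delta/\delta'|_v\le H$ for all $v$.
By \eqref{eq:g} and \eqref{eq:size}, their positions are at most $C_0W$ apart, where $C_0$ depends only on $a$ and $b$.

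Take $C=3C_0+4$.
We have $W\le3h$, so the subsum contains no end term.
Then $W\le2h/C$ and $C_0W<h$, so it contains no term from the opposite side either.
This contradicts the claim.

Thus no $I_j$ with $j<J$ has its right endpoint in $[y_1+Ch,y_2-Ch]$.
The first interval whose right endpoint is at least $y_1+Ch$ therefore contains $[y_1+Ch+h/C,y_2-Ch]$.
This proves the lemma with $C+1$ in place of $C$.
\end{proof}

\begin{lem}\label{lm:free}
If $\overline A\subset K_1$, then the set of free points for $A$ has area $\gg r_A^2$.
\end{lem}

\begin{proof}
Let $\e>0$ be small in terms of $a$ and $b$.
We translate the coordinates so that the centre of $A$ has $y=z=0$.
There are fewer than $|S|$ walls.
Hence one of the numbers $L=\e^{2j}r_A/4$, $0\le j<|S|$, is such that no $|\mu_p|$ lies in $[\e L,L]$.
We take this $L$ as the unit of length, which does not affect Lemma \ref{lm:rows}.

The rectangles $\Pi^\pm=\{\e\le\pm y\le1,\ \e\le z\le1\}$ meet no wall of $A$, and $D_A>0$ on them.
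On both, $T_A$ decreases at a rate between $\gamma$ and $1$ as $|y|$ or $z$ increases.
It is enough to show that the free points in $\Pi^+\cup\Pi^-$ have area at least $\e^6$.
Suppose this is false.

Call $z\in[\e,1]$ good if the free points of $\Pi^+\cup\Pi^-$ with second coordinate $z$ have measure less than $\e^3$.
The other values of $z$ have measure at most $\e^3$.
For each good $z\in[1/4,3/4]$, there is $h\in[\e^2,2\e^2]$ such that $z+h$ is good.
By Lemma \ref{lm:rows}, a single cell touches $A$ over $[2\e,1/2]\times\{z\}$, and a single cell does so over $[-1/2,-2\e]\times\{z\}$.

Choose good $z_1,z_2\in[1/4,3/4]$ with $\gamma/20\le z_2-z_1\le\gamma/10$, and let $B_i$ be the cell that touches $A$ over $[2\e,1/2]\times\{z_i\}$.
By \eqref{eq:touch}, we have $D_{B_i}(1/2,z_i)\ge\gamma(1/2-2\e)\ge\gamma/3$.
Hence $f_{B_i}=-\gamma/3$ at the point
\[
(T_A(1/2,z_i)+\gamma/3,\;1/2,\;z_i).
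\]
These two points are at most $\gamma/5$ apart, so $B_1$ and $B_2$ intersect.
They are therefore the same cell $B^+$.
Using \eqref{eq:touch} again,
\[
D_{B^+}(2\e,z_2)\ge T_A(2\e,z_1)-T_A(2\e,z_2)\ge\gamma^2/20.
\]
The same argument on $\Pi^-$ gives a cell $B^-$ that touches $A$ over $[-1/2,-2\e]\times\{z_2\}$ and has $D_{B^-}(-2\e,z_2)\ge\gamma^2/20$.

Now $f_{B^\pm}=-\gamma^2/20$ at the point
\[
(T_A(\pm2\e,z_2)+\gamma^2/20,\;\pm2\e,\;z_2).
\]
These two points are at most $8\e$ apart, so $B^+=B^-$.
By \eqref{eq:touch}, the function $D_{B^+}(\cdot,z_2)$ is strictly decreasing on $[-1/2,-2\e]$ and strictly increasing on $[2\e,1/2]$.
This contradicts its concavity.
\end{proof}

Let $Z$ be the set of points in $K_1$ that lie in no cell, and in the closure of at most one cell.

\begin{lem}\label{lm:infinite}
We have $\cH^2(Z)=\infty$.
\end{lem}

\begin{proof}
We may assume that the closures of the cells cover almost all of $K_1$, since otherwise $Z$ has positive volume.

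We first show that some cell has its closure in $K_1$.
If not, then by (a) only finitely many cells meet $K_2=(-2/5,2/5)^3$, and so their closures cover $K_2$.
The cubes $\cQ(x_k,R_k)$ are active.
In the limit we get two distinct points $(t,0,0)$ with $|t|\le\gamma/10$ that lie in no cell.
Some cell $A$ meets the segment between them, so
\[
|\tau_A|\le\gamma/10,\qquad 0<D_A(0,0)\le\gamma/10.
\]
By (b), the polygon $\{D_A=0\}$ passes within $1/10$ of the origin, and none of its sides is parallel to an axis.
We can therefore choose a small disc $\Delta$, centred on this polygon and within $1/5$ of the origin, that avoids the walls of all cells meeting $K_2$.

Over each point of $\Delta$ with $D_A>0$, one of these finitely many cells touches $A$.
Some cell $B$ does so over a set of positive area.
Then $\tau_B>\tau_A$, and the identity $D_B=\tau_B-\tau_A-D_A$ from \eqref{eq:touch} holds on all of $\Delta$, as both sides are affine.
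This means that $f_B(\tau_A,y,z)=D_A(y,z)$ on $\Delta$.
The same argument on the lower boundary of $A$ gives a cell $B'$ with $\tau_{B'}<\tau_A$ and $f_{B'}(\tau_A,y,z)=D_A(y,z)$ on $\Delta$.
Since $D_A$ takes negative values on $\Delta$, the distinct cells $B$ and $B'$ intersect, which is impossible.

So let $\overline A\subset K_1$.
By Lemma \ref{lm:free}, the free points for $A$ have positive area.
For almost every free point, the closures of the cells cover almost all of the vertical line over it inside $K_1$.
The part of this line just above the roof of $A$ cannot be covered almost everywhere by finitely many closures, since one of them would contain the roof.
By (a), the line meets infinitely many $\overline B\subset K_1$.
The projection of $\overline B$ to the $(y,z)$-plane has area $O(r_B^2)$, so the Borel--Cantelli lemma gives
\[
\sum_{\overline B\subset K_1}r_B^2=\infty.
\]
For each such $B$, the roof over its free points is a Borel subset of $Z$, and its $\cH^2$ measure is $\gg r_B^2$ by Lemma \ref{lm:free}.
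These subsets are disjoint, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:branch}]
Let $x\in Z$.
If $x\in\overline A$ for a cell $A$, then $A$ is unique, and $x$ is an endpoint of the intersection of $\overline A$ with the vertical line through $x$.
So there is a vertical unit vector $e$ such that no $\overline A$ contains both $x$ and a point $x+\rho e$ with $\rho>0$.

We claim that there are arbitrarily small $\rho>0$ for which neither of the segments
\begin{equation}\label{eq:segments}
x+[-\rho/2,\rho/2]e,\qquad x+[\rho,3\rho]e
\end{equation}
lies in the closure of a cell.
For the first segment, this holds for all $\rho$.
Suppose that the second lies in the closure of a cell for $\rho=2^{-j}$ and all large $j$.
The interior points of a vertical segment in $\overline A$ belong to $A$, and consecutive segments have common interior points.
So the cell is the same for all large $j$, and its closure contains $x$.
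This contradicts the choice of $e$.

Given a small $\delta>0$, choose such a $\rho$ for each $x\in Z$ so that $R(x):=30\rho/\gamma\le\delta$.
By Vitali's covering lemma, there are disjoint cubes among the $\cQ(x,R(x))$ whose fivefold dilates cover $Z$.
By Lemma \ref{lm:infinite}, the sum of $R(x)^2$ over these cubes tends to infinity as $\delta\to0$.
Hence we can fix finitely many disjoint cubes $\cQ(x,R(x))\subset K$ with $R(x)\le1/2$ and $\sum R(x)^2\ge2$.

We apply (c) to the segments \eqref{eq:segments}.
For all large $k$, it shows that each of the cubes $\cQ(x^{(k)},R_kR(x))$ is active for $\xi_k$.
For large $k$ we also have $R(x)\ge1/k$ for all of them.
This contradicts the choice of $\cQ(x_k,R_k)$.
\end{proof}

\section{Proof of Theorem \ref{th:many}}

We now take $a_i=p_i$ and $\xi=1$, and we write $d=s+1$.
In this case the bounded sets $E_w$ are balls in the $\ell^1$ norm.
In high dimension, disjoint balls of comparable size fill very little space.

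\begin{lem}\label{lm:density}
There is $\delta_d\le d^{O(1)}(e/\pi)^{d/2}$, with an absolute implied constant, such that the following holds.
Take disjoint open $\ell^1$ balls in $\R^d$ with radii in $[\rho,2\rho]$, and dilate each about its centre by the factor $1+1/d$.
Then the dilates cover at most a proportion $\delta_d$ of any axis-parallel cube of side $M\ge d\rho$.
\end{lem}

\begin{proof}
Divide the balls into $d$ classes, in each of which the radii lie in an interval $[\rho',(1+1/d)\rho']$.
A ball in this class contains a Euclidean ball of radius $\rho'/\sqrt d$, and its dilate has volume at most $e^2(2\rho')^d/d!$.
By Stirling's formula, this is at most $d^{O(1)}(2e/\pi)^{d/2}$ times the volume of the Euclidean ball.

If the dilate meets the given cube, then the Euclidean ball lies in the concentric cube of side $M+12\rho$, whose volume is at most $e^{12}M^d$.
Blichfeldt \cite{Bli} proved that a packing of $\R^d$ by congruent Euclidean balls has density at most $(d+2)2^{-(d+2)/2}$.
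Since cubes tile space, the same bound holds for a packing inside a cube.
We multiply these estimates and sum over the classes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:many}]
Let $\Omega_0$ be the cube of side $M=N/(10d)$ centred at $\frac N{10}(2,2,-1,0,\ldots,0)$.
The functions
\[
F_{(1,0)}=t-\sum y_i,\qquad F_{(0,1)}=|t|+\sum y_i,\qquad F_{(1,1)}=-t+\sum|y_i|
\]
are non-negative on $\Omega_0$.
For every other $w=(P,Q)\in\cW$, the function $F_w$ is the distance from a point plus the constant
\[
\min F_w=\frac12\log\Big(|P-Q|\,|Q|\prod_{i=1}^s|PQ|_{p_i}\Big).
\]
So $E_w$ is empty or a ball of radius $-1-\min F_w$.

Let $H=\max(|P|,|Q|,|P-Q|)$.
Theorem \ref{th:Evertse} for the three terms $P$, $-Q$, $Q-P$ gives
\[
H\ll_\e(He^{2\min F_w})^{1+\e},
\]
and hence $\min F_w\ge-\e\log H-O_\e(1)$.
If $E_w$ meets $\Omega_0$, then
\[
\log H\le F_w(0)+\log2=O(N).
\]
Therefore the balls that meet $\Omega_0$ have radius $o(N)$, uniformly as $N\to\infty$.

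Let $J$ be the least integer with $2^J\ge d^3$, and put $\rho_j=d^22^{-j}M$.
For large $N$, all balls meeting $\Omega_0$ have radius less than $2\rho_J$.
Put $\Omega_j=\Omega_0$ for $j<J$.
For $j\ge J$, we obtain $\Omega_j$ from $\Omega_{j-1}$ by deleting the dyadic subcubes of $\Omega_0$ of side $2^{-j}M$
that meet a ball $E_w$ with radius in $[\rho_j,2\rho_j)$.

The deleted cubes have diameter $\rho_j/d$, so they lie in the dilates considered in Lemma \ref{lm:density}.
The set $\Omega_{j-J}$ is a union of dyadic cubes of side $2^{J-j}M\ge d\rho_j$.
Writing $|\cdot|$ for volume, we get
\[
|\Omega_j|\ge|\Omega_{j-1}|-\delta_d|\Omega_{j-J}|.
\]
If $s_0$ is large, then $(1-2\delta_d)^J\ge1/2$.
It follows by induction that $|\Omega_j|\ge(1-2\delta_d)|\Omega_{j-1}|$ for all $j\ge1$, since the earlier instances of this
inequality give $|\Omega_{j-J}|\le2|\Omega_{j-1}|$.

Take the first $j$ with $\rho_j\le1$.
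Then $j=\log_2N+O(1)$, so $|\Omega_j|\gg N^{d-4\delta_d}$.
The set $\Omega_j$ meets no ball $E_w$ of radius at least $1$, so $F_w\ge-2$ on it for all $w\in\cW$.
It contains a $1$-separated set of $\gg N^{d-4\delta_d}$ points, and these satisfy $|2y_i/\log p_i|\le N$.
By Lemma \ref{lm:count},
\[
\sum_{|m_1|,\ldots,|m_s|\le N}\ell(p_1^{m_1}\cdots p_s^{m_s})\gg N^{s+1-4\delta_d}.
\]
Finally, $(e/\pi)^{1/2}<0.931$, so $4\delta_d<0.94^s$ if $s_0$ is large enough.
This gives the theorem.
\end{proof}

\end{document}
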